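\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newcommand{\pl}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\hh}{\mathcal{H}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title[Covariant Vaidya perturbations]{Covariant Vaidya perturbations: Initial value formulation and stability for scalars of spin-weight $\pm2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study first-order perturbations, of both parities, to a Vaidya black hole which accretes null dust at an arbitrary rate. The Weyl scalar carrying the outgoing radiation obeys a decoupled, gauge-invariant Bardeen-Press equation for any energy-momentum perturbation. The opposite scalar obeys no such equation where the mass is changing. For each multipole $\ell\ge2$, the Cauchy data of the decoupled equation are unconstrained, and the whole metric is recovered by quadratures. The main result is a pointwise bound on the waveform whose constant is the same for every non-decreasing mass function. If the mass is bounded and the perturbation is initially localized, the waveform and the metric perturbation decay at least as the inverse of time. No smallness, rate of convergence or derivative bound is required of the mass function.
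\end{abstract}
\maketitle

\section{Introduction}

This paper concerns perturbations to a black hole which is growing by accretion. The background is the ingoing Vaidya spacetime, a locally rotationally symmetric (LRS) class II solution which is neither vacuum nor stationary. Its mass function $m(v)$ is arbitrary and non-decreasing. We pose a Cauchy problem on a spacelike three-slice, allowing perturbations of the accreting matter and any further first-order source.

For constant $m$, Burston and Lun \cite{BL} used the 1+1+2 formalism \cite{CB} to obtain two covariant Bardeen-Press (BP) equations \cite{BP} with energy-momentum sources. They left open the construction of initial data and the remaining six Weyl components. Their equations were extended to vacuum LRS class II backgrounds in \cite{Burston}, and metric reconstruction is now well developed in vacuum \cite{GHZ,Loutrel}. On stationary non-vacuum backgrounds, Teukolsky-like equations have been obtained by imposing conditions on the perturbed frame \cite{GNL,GH}.

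Less is known for the Vaidya spacetime. Mbonye and Mallett \cite{MM} found the homogeneous equation for one Weyl scalar, discarding the perturbations of the matter. Even parity was treated for a linear mass function in \cite{NW}, while the ringdown studies \cite{RPC,CSB} are restricted to odd parity. The stability theorems for the Schwarzschild and Kerr solutions \cite{DHR,Szeftel} concern metrics which remain close to a stationary one. The scattering theory of \cite{Coudray} treats a scalar field on a Vaidya spacetime which is exactly Schwarzschild at early and late times.

We first derive the decoupled equation with all matter perturbations retained, and show that it has no companion for the opposite scalar (theorems \ref{thdec} and \ref{thno}). Next we show that every solution comes from a metric perturbation, which we construct (theorem \ref{threc}). Finally, we prove boundedness and decay, uniformly in the accretion history (theorems \ref{thbd} and \ref{thdecay}). To our knowledge these are the first stability results for gravitational perturbations of a Vaidya black hole with a general mass function. They rest on an energy current whose density on ingoing light cones is a decreasing function of $m$, so that accretion can only remove energy.

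\section{Decomposing the Spacetime}

We set $8\pi G=1$ and use coordinates $(v,r,x^A)$, where $v$ is an advanced time and $r$ is the area radius. A dot denotes $\pl_v$ and a prime denotes $\pl_r$. The unit two-sphere has metric $\gamma_{AB}$, derivative $D_A$, area form $\epsilon_{AB}$ and Laplacian $\Delta$. Capital indices are moved with $\gamma_{AB}$, and curly brackets denote the symmetric trace-free part.

Let $\cy$ be a real spherical harmonic with $\ell\ge2$, and put
\begin{eqnarray}
\la:=\ell(\ell+1)\ge6,\qquad \nu:=\la-2 .
\end{eqnarray}
Scalars are written as a real amplitude times $\cy$. Two-vectors and trace-free two-tensors are described by a complex amplitude $z$, according to
\begin{eqnarray}
z_A:=(\re z)D_A\cy+(\im z)\,{\epsilon_A}^BD_B\cy,\qquad z_{AB}:=D_{\{A}z_{B\}} .
\end{eqnarray}
The real part of $z$ has even parity and the imaginary part has odd parity. We shall use
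\begin{eqnarray}
\fl D^Az_A=-\la(\re z)\cy,\qquad D^Bz_{AB}=-\frac\nu2z_A,\qquad(2-\Delta)z_{AB}=\nu z_{AB}.
\end{eqnarray}
Trace-free two-tensors, which carry spin-weight $\pm2$, have no multipoles with $\ell<2$. All fields are taken to be smooth.

\section{Background Vaidya Spacetime}

The background metric and energy-momentum tensor are
\begin{eqnarray}
\fl \rmd s^2=-f\rmd v^2+2\rmd v\,\rmd r+r^2\gamma_{AB}\rmd x^A\rmd x^B,\qquad f:=1-\frac{2m(v)}r,\qquad T_{\mu\sigma}=\frac{2\dot m}{r^2}v_\mu v_\sigma,
\end{eqnarray}
where $v_\mu:=\na_\mu v$. The ingoing and outgoing radial null vectors are
\begin{eqnarray}
k:=-\pl_r,\qquad L:=\pl_v+\frac f2\pl_r .
\end{eqnarray}
Both are covariantly defined, by $k(r)=-1$ and $k^\mu L_\mu=-1$. So is $m$, since the gravito-electric scalar is $-2m/r^3$.

We assume $\dot m\ge0$. The initial three-slice $\Sigma$ is the part of the spacelike surface $v=r$ on and outside its outermost marginally trapped sphere. Choose units in which $m=1$ on that sphere. Then $m(2)=1$ and $2m(v)<v$ for $v>2$. Every bounded positive mass function can be put in this form by translating and rescaling $v$, and unbounded ones are also allowed. We work in
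\begin{eqnarray}
\cd:=\{v\ge2,\ 2m(v)\le r\le v\},
\end{eqnarray}
where $m\ge1$, $r\ge2$ and $y:=m/r\le1/2$.

Along an outgoing ray, $L(r-2m)\le(r-2m)/(2r)$, so a ray which enters $r<2m$ never returns. Hence $\cd$ contains the whole black-hole exterior to the future of $\Sigma$. Moreover, both past-directed radial null rays from a point of $\cd$ stay in $\cd$ until they meet $\Sigma$. A radial wave equation is therefore uniquely solvable on $\cd$ from Cauchy data on $\Sigma$.

\section{First-Order Perturbations}

Let $h_{\mu\sigma}$ be the metric perturbation, and let $t_{\mu\sigma}:=\delta G_{\mu\sigma}=\delta T_{\mu\sigma}$ be the total energy-momentum perturbation. We denote the amplitudes of
\begin{eqnarray}
t_{rr},\quad t_{rA},\quad t_{\{AB\}},\quad t_{vA},\quad t_{vr},\quad t_{vv}
\end{eqnarray}
by $t_0,\dots,t_5$ respectively. Every term of $\mathcal L_\xi T_{\mu\sigma}$ contains a factor $v_\mu$ or $v_\sigma$, so $t_0$, $t_1$ and $t_2$ are gauge-invariant.\footnote{In the notation of \cite{BL}, they are proportional to $\rho+P+\Pi+2\mathcal J$, $\mathcal J_\mu+\Pi_\mu$ and $\Pi_{\mu\nu}$.}

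The two extreme parts of the Weyl tensor are the trace-free parts (TF)
\begin{eqnarray}
\fl B_{AB}:=-\frac2r\left(\delta C_{\mu A\sigma B}k^\mu k^\sigma\right)^{\rm TF},\qquad \tilde B_{AB}:=-2r\left(\delta C_{\mu A\sigma B}L^\mu L^\sigma\right)^{\rm TF}.
\end{eqnarray}
They are gauge- and frame-invariant, because the background is of type D \cite{SW}. Up to background factors and complex conjugation, their spin-weighted components are the two scalars $X$ and $Y$ of \cite{BL}. In Newman-Penrose language, $B$ is a constant multiple of $r\Psi_4$. It is thus the waveform seen at future null infinity.

\subsection{Bondi Gauge}

Any perturbation can be brought to the Bondi form
\begin{eqnarray}
\fl \rmd s^2=-\rme^{2\beta}\Big(f-\frac{2M}r\Big)\rmd v^2+2\rme^{2\beta}\rmd v\,\rmd r\nonumber\\
+r^2(\gamma_{AB}+c_{AB})(\rmd x^A+U^A\rmd v)(\rmd x^B+U^B\rmd v),\label{bondi}
\end{eqnarray}
with $c_{AB}$ trace-free. Indeed, $h_{rr}=0$ and $h_{rA}=0$ determine $\xi^v$ and $\xi^A$ by radial integration from $\Sigma$. The condition $\gamma^{AB}h_{AB}=0$ then determines $\xi^r$ algebraically. The amplitudes $\beta$ and $M$ are real, while $c$ and $U$ are complex. The propagation equation for the shear of the ingoing rays gives
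\begin{eqnarray}
B=(rc)''=\frac1r(r^2c')'.\label{Bc}
\end{eqnarray}

The remaining gauge freedom is
\begin{eqnarray}
\fl \xi^v=\eta\,\cy,\qquad \xi^A=\gamma^{AB}\Big(\frac\eta r+\theta\Big)_B,\qquad \xi^r=\frac\la2(\eta+r\,\re\theta)\,\cy,\label{resid}
\end{eqnarray}
with $\eta(v)$ real and $\theta(v)$ complex. It changes $c$ by $2(\eta/r+\theta)$, and is therefore fixed completely by
\begin{eqnarray}
c=0\qquad\mbox{and}\qquad\re c'=0\qquad\mbox{on }\Sigma.\label{anchor}
\end{eqnarray}

\section{Linearized Identities}

\subsection{Einstein Equations}

Linearizing equations (28), (29) and (32) of \cite{MW}, with retarded time replaced by $-v$, gives
\begin{eqnarray}
4\beta'=rt_0,\label{e0}\\
(r^4U')'-2r^4\Big(\frac\beta{r^2}\Big)'-\frac\nu2r^2c'=2r^2t_1,\label{e1}\\
-r(r\dot c)'-\frac12(r^2fc')'+(r^2U)'-2\beta=t_2.\label{e2}
\end{eqnarray}

For three further components we use the linearized Ricci tensor of a warped product \cite{GS,KIS}. Let $a,b$ label the $(v,r)$ plane, with covariant derivative $\na_a$, and put $h:=g^{ab}h_{ab}$ and $U_{aA}:=h_{aA}/r^2$. When $\gamma^{AB}h_{AB}=0$ and the background has $R_{AB}=0$,
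\begin{eqnarray}
\fl 2\delta R_{aA}=-r^{-2}\na^b\left[r^4(\na_bU_{aA}-\na_aU_{bA})\right]+D^B(\pl_ac_{AB}-2D_{(A}U_{|a|B)})\nonumber\\
+D_A\left[2D^BU_{aB}+\na^bh_{ab}-r\pl_a(h/r)\right],\nonumber\\
\fl \gamma^{AB}\delta R_{AB}=\gamma^{AB}\delta R^\circ_{AB}-\frac12\Delta h+D^AD^Bc_{AB}+r^{-2}\na^a(r^2D^Ah_{aA}),\nonumber\\
\fl 2\delta R_{ab}=2\delta R^\circ_{ab}-r^{-2}\Delta h_{ab}+2r^{-2}\na_{(a}D^Ah_{b)A}.\nonumber
\end{eqnarray}
A circle marks the terms which are present for a spherically symmetric perturbation. For \eref{bondi}, these terms follow from $\gamma^{AB}\delta R^\circ_{AB}=4(M'+\beta)$ and ${G^r}_v=2r^{-2}\pl_v(m+M+rf\beta)$. Now substitute $h_{ab}=2\beta g_{ab}+(2M/r)v_av_b$ and $U_{aA}=U_Av_a$, and use $\na_av_b=-(m/r^2)v_av_b$. The result is
\begin{eqnarray}
\fl -\frac1{r^2}(\pl_v+f\pl_r)(r^4U')-\frac\nu2\dot c+\nu U-\la\,\re U-2\dot\beta+2\Big(\frac Mr\Big)'=2t_3,\label{e3}\\
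\fl -4M'-2(\la+2)\beta+\la\,\re\Big[\frac1{r^2}(r^4U)'-\frac\nu2c\Big]=r^2(2t_4+ft_0),\label{e4}\\
\fl 2\dot M+2rf\dot\beta+\la\,\re\Big[\frac Mr-r^2\dot U+mU-\frac f2(r^2U)'\Big]=r^2(t_5+ft_4).\label{e5}
\end{eqnarray}
The last component, $\gamma^{AB}t_{AB}$, is fixed by the Bianchi identities.

\subsection{Twice Contracted Bianchi Identities}

In every metric of Bondi form, $\na^\mu v$ is null and geodesic, and $r^{-2}\na^\mu v$ is divergence-free. Thus $2\dot mr^{-2}v_\mu v_\sigma$ is conserved in the perturbed metric. It follows that, in Bondi gauge,
\begin{eqnarray}
\na^\mu t_{\mu\sigma}=0\label{cons}
\end{eqnarray}
with the \emph{background} derivative. The metric perturbation does not appear in \eref{cons}, although the background contains matter.

Suppose that $t_0=t_1=t_2=t_4=0$. The $r$ component of \eref{cons} then gives $\gamma^{AB}t_{AB}=0$. The $A$ and $v$ components give $(r^2t_3)'=0$ and $(r^2t_5)'=\la\,\re t_3$. Therefore
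\begin{eqnarray}
t_3=\frac{F(v)}{r^2},\qquad t_5=\frac{W(v)}{r^2}-\frac{\la\,\re F(v)}{r^3},\label{dust}
\end{eqnarray}
with $F$ complex and $W$ real. We say that such a tensor has \emph{dust form}. Every perturbation of the null dust has this form, because the perturbed flow covector remains null and so has no $r$ component. The transformation \eref{resid} adds $\mathcal L_\xi T_{\mu\sigma}$, which has dust form with
\begin{eqnarray}
F=2\dot m\eta,\qquad W=2\ddot m\eta+4\dot m\dot\eta-2\la\dot m\,\re\theta.\label{gaugeFW}
\end{eqnarray}

\subsection{Three Explicit Families}

Substitution in \eref{e0}--\eref{e5} shows that the following perturbations have $B=0$ and a source of dust form. Each depends on one real function of $v$ and satisfies \eref{anchor}. Amplitudes which are not listed vanish.
\begin{eqnarray}
\fl\mbox{(I)}\quad M=M_0(v);\qquad F=-M_0,\quad W=2\dot M_0.\nonumber\\
\fl\mbox{(II)}\quad \beta=\beta_0(v),\quad U=\frac{2\beta_0}r,\quad M=[(\la-1)r-4m]\beta_0;\nonumber\\
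F=0,\quad W=\la\nu\beta_0-12m\dot\beta_0-8\dot m\beta_0.\nonumber\\
\fl\mbox{(III)}\quad c=2\rmi z(v)\Big(\frac1r-\frac1v\Big),\quad U=\rmi\Big[\frac{\nu z}{2r^2}+\frac{2mz}{r^3}-\pl_v\Big(\frac zv\Big)\Big];\nonumber\\
F=\rmi\Big[3\pl_v(mz)+\frac{\la\nu}4z\Big],\quad W=0.\nonumber
\end{eqnarray}

\section{Decoupling the Weyl Scalars}

\subsection{The Outgoing Scalar}

Define
\begin{eqnarray}
\psi:=r^3U'+2r\beta,\qquad H:=r^2(L+f')B.\label{psiH}
\end{eqnarray}
By \eref{e0}, equation \eref{e1} becomes
\begin{eqnarray}
(r\psi)'=\frac\nu2r^2c'+r^3t_0+2r^2t_1.\label{ida}
\end{eqnarray}
Next divide \eref{e2} by $r$, differentiate in $r$ and multiply by $r^2$. The first term gives $-r^2\dot B$, and the second gives $3mc'-r^2(fB'+2f'B)/2$. The last two together give $\psi'-4r\beta'$. Hence
\begin{eqnarray}
H=\psi'+3mc'-r^2t_0-r^2\Big(\frac{t_2}r\Big)'.\label{idb}
\end{eqnarray}
Multiply \eref{idb} by $r^2$ and differentiate once more. Since $(r^2\psi')'=r(r\psi)''$, equations \eref{Bc} and \eref{ida} eliminate $\psi$ and $c$, leaving
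\begin{eqnarray}
2(r^2H)'-r(\nu r+6m)B=\cs,\label{BP}\\
\cs:=-2r^3t_0+4r(r^2t_1)'-2\Big[r^4\Big(\frac{t_2}r\Big)'\Big]'.\label{source}
\end{eqnarray}
Both sides are gauge-invariant, so the choice \eref{bondi} may now be dropped. In tensor form we have shown the following.

\begin{theorem}\label{thdec}
Every perturbation of the Vaidya spacetime satisfies
\begin{eqnarray}
\fl 2\pl_r\Big[r^4\Big(L+\frac{2m}{r^2}\Big)B_{AB}\Big]-r\left[r(2-\Delta)+6m\right]B_{AB}\nonumber\\
\fl\qquad=-2r^3D_{\{A}D_{B\}}t_{rr}+4r\,\pl_r\left(r^2D_{\{A}t_{B\}r}\right)-2\,\pl_r\left[r^4\pl_r\left(r^{-1}t_{\{AB\}}\right)\right].
\end{eqnarray}
Perturbations of the null dust, of either parity, do not contribute to the source.
\end{theorem}

For $\cs=0$ this is the time reverse of the homogeneous equation of \cite{MM}. When $m$ is constant, time reflection exchanges $B$ with a multiple of $\tilde B$. One then recovers the pair of sourced BP equations considered in \cite{BL}.

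\subsection{The Ingoing Scalar}

Consider an even perturbation with $c=0$. It is brought to Regge-Wheeler gauge by $\xi_a=-r^2Uv_a\cy$. In that gauge the amplitude $\tilde B$ equals $rh_{ab}L^aL^b$. Therefore
\begin{eqnarray}
\tilde B=2M-2r\Big(L-\frac m{r^2}\Big)(r^2U).
\end{eqnarray}
This gives $\tilde B=2M_0$ for family (I), and $\tilde B=2\nu r\beta_0-4r^2\dot\beta_0$ for family (II). Where $\dot m\ne0$, \eref{gaugeFW} shows that the sources of both families can be removed by a gauge transformation. We thus obtain perturbations with $t_{\mu\sigma}=0$, $B=0$ and these values of $\tilde B$, for arbitrary $M_0$ and $\beta_0$.

Suppose that they are all annihilated by a wave operator
\begin{eqnarray}
\mathcal O=2\pl_v\pl_r+f\pl_r^2+a_1\pl_v+a_2\pl_r+a_3,\label{waveop}
\end{eqnarray}
whose coefficients may depend on $v$, $r$ and $\ell$. Family (I) forces $a_1=a_3=0$. For family (II), at a point where $\beta_0=\dot\beta_0=0$, we then find $\mathcal O\tilde B=-16r\ddot\beta_0$. This need not vanish, which is a contradiction.

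\begin{theorem}\label{thno}
Let $\ell\ge2$, and consider an open set on which $\dot m\neq0$. No operator of the form \eref{waveop} has the property that, for all perturbations, $\mathcal O\tilde B$ is a linear differential expression in $t_{\mu\sigma}$ and $B$.
\end{theorem}

Rescaling $\tilde B$ preserves the form \eref{waveop}, so it does not help. In particular, the second equation of \cite{MM}, which is sourced by the first scalar, cannot be extended in this form to general perturbations of the matter.

\section{The Initial-Value Problem}

We now show that one decoupled equation is enough. As in the vacuum constructions \cite{GHZ,Loutrel}, the metric is found by integration along null rays.

Fix a harmonic $\cy$, and let $t_{\mu\sigma}$ be any solution of \eref{cons} on $\cd$. Choose any complex functions $B|_\Sigma$ and $H|_\Sigma$, and solve \eref{BP}. Then integrate inwards from $\Sigma$, in the following order.
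\begin{enumerate}
\item Find $\beta$ from \eref{e0} and $c$ from \eref{Bc}, with $\beta=c=c'=0$ on $\Sigma$.
\item Find $\psi$ from \eref{ida}. Choose $\psi|_\Sigma$ so that \eref{idb} holds on $\Sigma$. This is an algebraic condition, because $\psi=(r\psi)'-r\psi'$.
\item Find $U$ from \eref{psiH}. Choose $U|_\Sigma$ so that \eref{e2} holds on $\Sigma$. This is also algebraic, because $(r^2U)'=2rU+r^2U'$.
\item Find $M$ from \eref{e4}, with $M=0$ on $\Sigma$.
\end{enumerate}
Equations \eref{e0}, \eref{e1} and \eref{e4} hold by construction. Let the left side of \eref{e2} be $t_2+e$. Then \eref{idb} and \eref{BP} hold with $t_2+e$ in place of $t_2$. Comparison with the equations we imposed gives $[r^4(e/r)']'=0$ in $\cd$, and $e=(e/r)'=0$ on $\Sigma$. Hence $e=0$.

The error $\delta G_{\mu\sigma}-t_{\mu\sigma}$ is conserved, so it has dust form, with some functions $F$ and $W$. It is cancelled by adding the families (I)--(III), with $M_0=\re F$ and
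\begin{eqnarray}
\fl 3\pl_v(mz)+\frac{\la\nu}4z=-\im F,\qquad 12m\dot\beta_0+8\dot m\beta_0-\la\nu\beta_0=W+2\dot M_0.\label{odes}
\end{eqnarray}
These are linear first-order equations in $v$, and are solved by quadrature.

For uniqueness, take a perturbation which satisfies \eref{anchor} and has $t_{\mu\sigma}=0$ and $B=0$. By \eref{e0} and \eref{Bc}, its $\beta$ and $c$ are those of families (II) and (III). Subtract these families. For the remainder, \eref{ida} and \eref{idb} give $\psi=0$. Then \eref{e2} gives $U=0$, and \eref{e4} gives $M'=0$. The original perturbation is therefore a sum of the three families. Since its source vanishes, $M_0=0$ and
\begin{eqnarray}
\fl z=\frac{C_1}m\exp\Big(-\frac{\la\nu}{12}\int\frac{\rmd v}m\Big),\qquad \beta_0=\frac{C_2}{m^{2/3}}\exp\Big(\frac{\la\nu}{12}\int\frac{\rmd v}m\Big).\label{kernel}
\end{eqnarray}

Suppose finally that the data vanish for $r\ge R$, and that $t_{\mu\sigma}=0$ for $v\ge R$. Everything constructed in steps (i)--(iv) then vanishes near $\Sigma\cap\{r>R\}$, so $F=W=0$ for $v\ge R$. The choice $z(R)=\beta_0(R)=0$ is the only one which preserves this property.

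\begin{theorem}\label{threc}
For each harmonic with $\ell\ge2$, any conserved $t_{\mu\sigma}$ and any Cauchy data $(B,H)|_\Sigma$ are realized by a solution of the linearized Einstein equations on $\cd$. In the gauge \eref{bondi}, \eref{anchor}, the solution is unique up to the two real constants in \eref{kernel}. If the data vanish for $r\ge R$ and $t_{\mu\sigma}=0$ for $v\ge R$, exactly one solution vanishes near $\Sigma\cap\{r>R\}$.
\end{theorem}

Thus no constraint has to be solved for the data, and all ten Weyl components follow by differentiating the metric. For constant $m$, \eref{kernel} gives the algebraically special modes \cite{CN,Wald}. The growing mode also grows without bound along $\Sigma$ when $m$ is bounded, so it is excluded by asymptotic flatness.

\section{Boundedness and Decay}

Let $B$ solve \eref{BP} on $\cd$, with any source $\cs$. Write $\pl_\Sigma:=\pl_v+\pl_r$ for the derivative along $\Sigma$. We measure the data and the source on each ingoing ray by
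\begin{eqnarray}
d(v):=\left(r^2|\pl_\Sigma H|+r|H|+r^2|B|\right)\Big|_{r=v}+\int_{2m(v)}^v|\cs|\,\rmd r,
\end{eqnarray}
and we suppose that
\begin{eqnarray}
\cn:=\sup_{v\ge2}d(v)+\Big(\int_2^\infty d(v)^2\,\rmd v\Big)^{1/2}
\end{eqnarray}
is finite. Equation \eref{BP} has real coefficients, so we may treat $B$ as real. Until section \ref{secdecay}, the symbol $\lesssim$ denotes an inequality up to an absolute constant.

\subsection{A Regge-Wheeler Potential}

We use a time-dependent form of the Chandrasekhar transformation \cite{Chandra,DHR}. It treats both parities alike, as was done for Schwarzschild in \cite{COS,MP}. The Regge-Wheeler operator is
\begin{eqnarray}
\fl \cp\phi:=2\dot\phi'+(f\phi')'-V\phi=(2L+f')\phi'-V\phi,\qquad V:=\frac{\la-6y}{r^2}>0.\label{RW}
\end{eqnarray}
Define $\phi$ by radial integration,
\begin{eqnarray}
(r\phi)''=\frac\nu2rB,\qquad\mbox{with }(r\phi)'=0\mbox{ and }\phi=-rH\mbox{ on }\Sigma,\label{phidef}
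\end{eqnarray}
and put
\begin{eqnarray}
\hh:=\phi'+\frac{6m}{\nu r^2}(r\phi)'.\label{hhdef}
\end{eqnarray}
Then $\hh=\phi'=H$ on $\Sigma$, and $2(r^2\hh)'=r(\nu r+6m)B$. With $Q:=r\phi$, we also have
\begin{eqnarray}
r^2\cp\phi=2r\dot Q'-2\dot Q+r(fQ')'-2fQ'-\nu\phi .
\end{eqnarray}
Differentiate this in $r$, and use \eref{phidef} and $rf''-f'=-6m/r^2$. Together with \eref{BP}, this gives
\begin{eqnarray}
(r^2\cp\phi)'=\nu(H-\hh),\qquad \left[r^2(H-\hh)\right]'=\frac12\cs.\label{intertwine}
\end{eqnarray}
No derivative of $m$ appears, since only radial derivatives have been taken.

On $\Sigma$ we have $\dot\phi=-r\pl_\Sigma H-2H$ and $\phi''=\nu B/2-2H/r$. Hence
\begin{eqnarray}
\cp\phi=2\pl_\Sigma H-(2-f)\Big(\frac\nu2B-\frac{2H}r\Big)+(f'+rV)H\qquad\mbox{on }\Sigma.
\end{eqnarray}
It follows that $|\dot\phi|+|\phi'|+|\phi|/r\lesssim d/r$ and $r^2|\cp\phi|\lesssim\la d$ on $\Sigma$. Integrating \eref{intertwine} inwards, we obtain
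\begin{eqnarray}
|H-\hh|\le\frac{d(v)}{2r^2},\qquad|\cp\phi|\lesssim\frac{\la\,d(v)}{r^2}\qquad\mbox{throughout }\cd.\label{errors}
\end{eqnarray}

\subsection{A Monotone Energy Current}

Let $Z:=p\dot\phi+q\phi'+w\phi$, where $p$, $q$ and $w$ depend on $r$ and $m(v)$. The product rule gives
\begin{eqnarray}
-2Z\,\cp\phi=\pl_vJ^v+\pl_rJ^r+K-\dot m\,\pl_mJ^v,\label{div}
\end{eqnarray}
where $\pl_m$ acts on the coefficients only, and
\begin{eqnarray}
\fl J^v=(pf-2q)\phi'^2+(pV+2w')\phi^2,\nonumber\\
\fl J^r=-2p\dot\phi(\dot\phi+f\phi')-qf\phi'^2+(qV+fw')\phi^2-4w\phi L\phi,\nonumber\\
\fl K=2p'\dot\phi^2+(2p'f+4w)\dot\phi\phi'+(q'f-qf'+2wf)\phi'^2+\left[2wV-(qV)'-(fw')'\right]\phi^2.\nonumber
\end{eqnarray}
Accretion enters only through the last term of \eref{div}. We choose
\begin{eqnarray}
p=4-3y,\qquad q=(1-3y)f-\frac1{16\la},\qquad w=\frac{3yf}{2r}.\label{mult}
\end{eqnarray}
This combines the Kodama vector $\pl_v$, a Morawetz multiplier of the kind used in \cite{BS,DHR}, and a red-shift term \cite{DR1}. It has three properties.

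First, the density on ingoing cones is
\begin{eqnarray}
\fl J^v=\Big(2-y-6y^2+\frac1{8\la}\Big)\phi'^2+\left[(4-3y)\la-30y+36y^2\right]\frac{\phi^2}{r^2}.
\end{eqnarray}
Both coefficients decrease with $y$ on $[0,1/2]$, because $\la\ge6$. Evaluating them at $y=1/2$ gives a lower bound, so that
\begin{eqnarray}
-\dot m\,\pl_mJ^v\ge0,\qquad J^v\ge\frac{\phi'^2}{8\la}+\frac{3\la\phi^2}{2r^2}.\label{Jpos}
\end{eqnarray}

Second, the bulk term is
\begin{eqnarray}
\fl K=\frac{6m}{r^2}(\dot\phi+f\phi')^2+\frac m{8\la r^2}\phi'^2+\Big[2(\la-6)(1-3y)^2+\Theta(y)-\frac18+\frac{9y}{8\la}\Big]\frac{\phi^2}{r^3},
\end{eqnarray}
where $\Theta(y):=12-99y+270y^2-234y^3$. Put $x:=y-0.3$, so that $x\le0.2$. Then
\begin{eqnarray}
\fl \Theta=0.282-0.18x+(59.4-234x)x^2\ge0.282-0.18x+12.6x^2>\frac14,
\end{eqnarray}
where all the decimals are exact. Therefore
\begin{eqnarray}
K\gtrsim\frac m{\la r^2}(\dot\phi^2+\phi'^2)+\frac{\phi^2}{r^3}\gtrsim\frac m{\la r^2}Z^2.\label{Kpos}
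\end{eqnarray}

Third, on $r=2m$ we have $f=w=0$ and $q<0$. Thus $J^r=-2p\dot\phi^2+qV\phi^2\le0$ there, and the flux $2\dot mJ^v-J^r$ leaving $\cd$ is non-negative.

Now integrate \eref{div} over $\cd\cap\{v\le v_1\}$. The flux entering through $\Sigma$ is $\int(J^v-J^r)\,\rmd r\lesssim\la\cn^2$. By \eref{Kpos}, the source is at most $K/2$ plus a constant times $\la r^2(\cp\phi)^2/m$. By \eref{errors}, the latter has integral $\lesssim\la^3\cn^2$. Since $v_1$ is arbitrary,
\begin{eqnarray}
\sup_v\int_{2m}^vJ^v\,\rmd r+\int_\cd K\,\rmd v\,\rmd r\lesssim\la^3\cn^2.\label{energy}
\end{eqnarray}

\subsection{Pointwise Bounds}

By \eref{Jpos} we have $|(\phi^2/r)'|\lesssim J^v$. Integration from $\Sigma$ therefore gives
\begin{eqnarray}
|\phi|\lesssim\la^{3/2}r^{1/2}\cn.\label{phisup}
\end{eqnarray}

To pass from $\phi$ to $B$ without differentiating $m$, we use a comparison argument along outgoing rays. The function $\chi:=2-r^{-1/2}$ lies between 1 and 2. For $\kappa=1$ or $2$ it satisfies
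\begin{eqnarray}
(2L+\kappa f')\chi\ge\frac f{2r^{3/2}}+\frac{2y}r\ge\frac1{2r^{3/2}}.\label{barrier}
\end{eqnarray}
Suppose that $|(2L+\kappa f')u|\le Ar^{-3/2}$ in $\cd$, and that $|u|\le A$ on $\Sigma$. Then $2A\chi\pm u$ is non-negative on $\Sigma$, and $(2L+\kappa f')(2A\chi\pm u)\ge0$. It stays non-negative along each outgoing ray, so $|u|\le4A$.

We apply this to the two equations
\begin{eqnarray}
(2L+f')\phi'=V\phi+\cp\phi,\qquad(2L+2f')B=\frac{2H}{r^2}.\label{transport}
\end{eqnarray}
The first, with \eref{errors} and \eref{phisup}, gives $|\phi'|\lesssim\la^{5/2}\cn$. By \eref{hhdef} and \eref{errors},
\begin{eqnarray}
|H|\lesssim|\phi'|+\frac{|\phi|}r+\frac d{r^2}.\label{Hbound}
\end{eqnarray}
Thus $|H|\lesssim\la^{5/2}\cn$, and the second equation gives the same bound for $B$.

Multiplying the second equation by $B$ also gives
\begin{eqnarray}
\pl_v(B^2)+\pl_r\Big(\frac f2B^2\Big)+\frac{3m}{r^2}B^2=\frac{2HB}{r^2}\le\frac m{r^2}B^2+\frac{H^2}{mr^2}.
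\end{eqnarray}
The flux through $r=2m$ again has the favourable sign. By \eref{Hbound}, \eref{Kpos} and \eref{energy}, the last term has integral $\lesssim\la^4\cn^2$. This proves our main estimate.

\begin{theorem}\label{thbd}
There is an absolute constant $C$ with the following property. For every non-decreasing mass function normalized as in section 3, and every $\ell\ge2$, each solution of \eref{BP} satisfies
\begin{eqnarray}
\fl\sup_\cd|B|^2+\sup_v\int_{2m}^v|B|^2\,\rmd r+\int_\cd\frac m{r^2}|B|^2\,\rmd v\,\rmd r\le C\la^5\cn^2 .
\end{eqnarray}
\end{theorem}

\subsection{Decay}\label{secdecay}

Suppose now that, for some $R$, we have $m\le R/12$ for all $v$, and $d(v)=0$ for $v\ge R$. From here on, $\lesssim$ allows a factor $C\la^n$, where $n$ is absolute and $C$ depends only on $R$. We use the weighted-energy method of \cite{DR2}.

For $\tau\ge R$, let $\Gamma_\tau$ be the outgoing ray which starts at $(v,r)=(\tau,R)$. Together with the segment $\{v=\tau,\ r\le R\}$, it forms one leaf of a foliation. This defines a time function $\tau$, which equals $v$ for $r\le R$ and is a retarded time for $r\ge R$. For $v\ge R$ we have $\cp\phi=0$ and $H=\hh$, by \eref{errors}. By causality, $B=\phi=0$ on and outside $\Gamma_R$.

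Along $\Gamma_\tau$ we have $f\ge5/6$ and
\begin{eqnarray}
\fl \frac{\pl r}{\pl\tau}\Big|_v=-\frac{f(\tau,R)}2\exp\int_\tau^v\frac m{r^2}\,\rmd v,\qquad 0\le\int_\tau^v\frac m{r^2}\,\rmd v\le\frac15 .
\end{eqnarray}
Hence $\rmd v\,\rmd r$ is comparable with $\rmd v\,\rmd\tau$ in $r\ge R$. Define
\begin{eqnarray}
\fl E(\tau):=\int_{2m}^R\Big(\phi'^2+\frac{\phi^2}{r^2}\Big)\Big|_{v=\tau}\rmd r+\int_{\Gamma_\tau}\Big[(L\phi)^2+\frac{\phi^2}{r^2}\Big]\rmd v,\nonumber\\
\fl E_s(\tau):=\int_{\Gamma_\tau}r^s(L\phi)^2\,\rmd v,\qquad s=1,2.\nonumber
\end{eqnarray}
The flux of the current \eref{div} through $\Gamma_\tau$ has density
\begin{eqnarray}
\frac f2J^v-J^r=2p(L\phi)^2+\Big(\frac{pf}2-q\Big)V\phi^2+4w\phi L\phi.\label{flux}
\end{eqnarray}
For the choice \eref{mult}, we have $p\ge5/2$, $pf/2-q\ge5/6$ and $0\le w\le1/(8r)$ on $\Gamma_\tau$. Thus \eref{flux} is comparable with $(L\phi)^2+\la\phi^2/r^2$. Integrate \eref{div} between two leaves, cut off at $v=v_1$. The flux through the cut is non-negative and may be discarded. Letting $v_1\to\infty$, we obtain
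\begin{eqnarray}
E(\tau_2)+\int_{\tau_1}^{\tau_2}\!\!\int_{2m}^R(\dot\phi^2+\phi'^2+\phi^2)\,\rmd r\,\rmd v\lesssim E(\tau_1).\label{local}
\end{eqnarray}

Next take $p=\zeta$, $q=\zeta f/2$ and $w=0$. Here $\zeta(r)\ge0$ vanishes for $r\le R/2$ and equals $r^s$ for $r\ge R$. Then $J^v=\zeta V\phi^2$ is again non-negative and non-increasing in $m$. The flux \eref{flux} is $2\zeta(L\phi)^2$, and
\begin{eqnarray}
K=2\zeta'(L\phi)^2-\frac12(\zeta fV)'\phi^2 .
\end{eqnarray}
For $r\ge R$ we have $y\le1/12$, and so
\begin{eqnarray}
-(rfV)'=\frac{\la-(4\la+12)y+36y^2}{r^2}\ge\frac\la{2r^2},\nonumber\\
-(r^2fV)'=\frac{24y^2-(2\la+6)y}r\ge-\frac{\la R}{4r^2}.\nonumber
\end{eqnarray}
The contributions from $r\le R$ are controlled by \eref{local}. The negative term for $s=2$ is controlled by the bulk term for $s=1$. The two choices of $s$ therefore give
\begin{eqnarray}
(E+E_1)(\tau_2)+\int_{\tau_1}^{\tau_2}E\,\rmd\tau\lesssim(E+E_1)(\tau_1),\label{rp1}\\
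\int_R^\infty(E+E_1)\,\rmd\tau\lesssim(E+E_1+E_2)(R)\lesssim\cn^2.\label{rp2}
\end{eqnarray}
The last step uses \eref{energy} and the vanishing of $\phi$ on $\Gamma_R$. From \eref{rp1} and \eref{rp2} we find $(E+E_1)(\tau)\lesssim\cn^2/\tau$. Then \eref{local} and \eref{rp1} give $\tau E(2\tau)\lesssim\int_\tau^{2\tau}E\lesssim\cn^2/\tau$. Hence $E(\tau)\lesssim\cn^2/\tau^2$.

Since $E(\tau)$ is finite, $\phi^2/r$ has lower limit zero along $\Gamma_\tau$. Integrating its derivative inwards along the leaf gives
\begin{eqnarray}
|\phi|\lesssim r^{1/2}E(\tau)^{1/2}\lesssim\frac{r^{1/2}\cn}\tau.\label{phidecay}
\end{eqnarray}
Now put $\tau_*:=16R^{3/2}$. Since $L\tau=1$ for $r<R$ and $L\tau=0$ for $r>R$, \eref{barrier} implies
\begin{eqnarray}
(2L+\kappa f')\frac\chi{\tau+\tau_*}\ge\frac1{4r^{3/2}(\tau+\tau_*)}.
\end{eqnarray}
We repeat the comparison argument for \eref{transport} with this function, starting from the bounds already proved on $v=R$. It gives $|\phi'|\lesssim\cn/\tau$, and then $|B|\lesssim\cn/\tau$.

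It remains to estimate the metric. Let $h_{\mu\sigma}$ be in Bondi gauge and vanish near $\Sigma\cap\{r>R\}$, and let $t_{\mu\sigma}=0$ for $v\ge R$. Then, for $v\ge R$, \eref{e0} gives $\beta=0$, and \eref{ida} and \eref{phidef} give $\psi=\phi$. Integrating \eref{psiH}, \eref{ida} and \eref{e4}, with $\phi$ now complex, we find
\begin{eqnarray}
\fl U=-\int_r^v\frac\phi{r^3}\,\rmd r,\qquad c=\frac2\nu\Big(\frac\phi r-2\int_r^v\frac\phi{r^2}\,\rmd r\Big),\qquad M=\frac\la8\re\left(4r^2U-\nu rc+2\phi\right).
\end{eqnarray}
By \eref{phidecay}, both integrals are bounded by a multiple of $\cn\int r^{-3/2}\tau^{-1}\rmd r$, taken over the support of $\phi$. Where $r\le v/4$ we have $\tau\ge2v/5$, and this part contributes $\lesssim\cn/v$. The rest contributes $\lesssim\cn v^{-3/2}\log v$, because $|\rmd r|$ is comparable with $|\rmd\tau|$ for $r\geq R$. We have proved the following.

\begin{theorem}\label{thdecay}
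Let $m$ be non-decreasing with $1\le m\le R/12$, and let $d(v)=0$ for $v\ge R$. There are an absolute exponent $n$, and a constant $C$ depending only on $R$, such that
\begin{eqnarray}
|B|\le C\la^n\frac\cn\tau\qquad\mbox{for }\tau\ge R,
\end{eqnarray}
uniformly from $r=2m$ to null infinity. Suppose also that $t_{\mu\sigma}=0$ for $v\ge R$, and that the Bondi-gauge perturbation vanishes near $\Sigma\cap\{r>R\}$. Then
\begin{eqnarray}
\beta=0,\qquad|c|+|U|+|M|\le C\la^n\frac\cn v\qquad\mbox{for }v\ge R,\ r\le R.
\end{eqnarray}
\end{theorem}

For bounded $m$, these hypotheses hold for every perturbation of the Einstein-null dust system which vanishes near the far part of $\Sigma$, once $R$ is large enough. The transformation to Bondi gauge preserves this vanishing, and \eref{dust} then gives $t_{\mu\sigma}=0$ for $v\ge R$. Theorem \ref{threc} supplies such perturbations for all compactly supported $(B,H,F,W)$. The constants grow only polynomially in $\ell$, so the estimates can be summed over $\ell\ge2$ for smooth localized perturbations.

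\section{Summary and Discussion}

We have extended the sourced BP formulation of \cite{BL} to a black hole with an arbitrary accretion history. Only the scalar describing outgoing radiation still decouples. Together with the energy-momentum perturbation, it determines the whole metric up to two explicit modes for each harmonic, and its Cauchy data are free. Luk, Oh and Warnick \cite{LOW} similarly combine one Teukolsky equation with transport equations, for vacuum perturbations of Minkowski spacetime.

The estimates show that radial accretion of null dust cannot destabilize the multipoles $\ell\ge2$, however abrupt or prolonged it is. Since the dust does not enter \eref{source}, the bounds on the waveform hold for arbitrary perturbations of the inflow. The constant in theorem \ref{thbd} does not depend on the final mass, which may be infinite. The constant in theorem \ref{thdecay} does not depend on how the final mass is approached.

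The analysis is linear, and it does not address the non-radiative multipoles $\ell=0,1$. We do not claim that the decay rate or the powers of $\la$ are optimal. Decay of the metric has been shown only for localized perturbations, and on bounded ranges of $r$. Whether a monotone current like \eref{mult} exists for charged or rotating accreting black holes remains open.

\section*{References}
\begin{thebibliography}{99}
\bibitem{BL} Burston R B and Lun A W C 2006 Covariant Schwarzschild perturbations I: Initial value formulation for scalars of spin-weight $\pm2$, arXiv preprint
\bibitem{CB} Clarkson C A and Barrett R K 2003 {\it Class. Quantum Grav.} {\bf 20} 3855
\bibitem{BP} Bardeen J M and Press W H 1973 {\it J. Math. Phys.} {\bf 14} 7
\bibitem{Burston} Burston R B 2007 arXiv:0708.1812
\bibitem{GHZ} Green S R, Hollands S and Zimmerman P 2020 {\it Class. Quantum Grav.} {\bf 37} 075001
\bibitem{Loutrel} Loutrel N, Ripley J L, Giorgi E and Pretorius F 2021 {\it Phys. Rev.} D {\bf 103} 104017
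\bibitem{GNL} Guo Y, Nakajima H and Lin W 2023 arXiv:2309.06237
\bibitem{GH} Guo R-Z and Huang Q-G 2026 arXiv:2601.00162
\bibitem{MM} Mbonye M R and Mallett R L 2000 arXiv:gr-qc/0010006
\bibitem{NW} Nolan B C and Waters T J 2005 arXiv:gr-qc/0505036
\bibitem{RPC} Redondo-Yuste J, Pere\~niguez D and Cardoso V 2023 arXiv:2312.04633
\bibitem{CSB} Capuano L, Santoni L and Barausse E 2024 arXiv:2407.06009
\bibitem{DHR} Dafermos M, Holzegel G and Rodnianski I 2019 {\it Acta Math.} {\bf 222} 1
\bibitem{Szeftel} Szeftel J 2026 arXiv:2609.40068
\bibitem{Coudray} Coudray A 2024 arXiv:2405.08659
\bibitem{SW} Stewart J M and Walker M 1974 {\it Proc. R. Soc. Lond.} A {\bf 341} 49
\bibitem{MW} M\"adler T and Winicour J 2016 arXiv:1609.01731
\bibitem{GS} Gerlach U H and Sengupta U K 1979 {\it Phys. Rev.} D {\bf 19} 2268
\bibitem{KIS} Kodama H, Ishibashi A and Seto O 2000 {\it Phys. Rev.} D {\bf 62} 064022
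\bibitem{CN} Couch W E and Newman E T 1973 {\it J. Math. Phys.} {\bf 14} 285
\bibitem{Wald} Wald R M 1973 {\it J. Math. Phys.} {\bf 14} 1453
\bibitem{Chandra} Chandrasekhar S 1975 {\it Proc. R. Soc. Lond.} A {\bf 343} 289
\bibitem{COS} Chaverra E, Ortiz N and Sarbach O 2013 {\it Phys. Rev.} D {\bf 87} 044015
\bibitem{MP} Mukkamala G R and Pere\~niguez D 2024 arXiv:2408.13557
\bibitem{BS} Blue P and Soffer A 2005 {\it J. Math. Phys.} {\bf 46} 012502
\bibitem{DR1} Dafermos M and Rodnianski I 2009 {\it Commun. Pure Appl. Math.} {\bf 62} 859
\bibitem{DR2} Dafermos M and Rodnianski I 2009 arXiv:0910.4957
\bibitem{LOW} Luk J, Oh S-J and Warnick C 2026 arXiv:2606.31090
\end{thebibliography}
\end{document}
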